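# A short proof of the Comets–Zeitouni law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets and Zeitouni proved a ballistic law of large numbers for random walks in cone-mixing environments. They assumed that the mixing rate dominates a moment of certain approximate regeneration times. We give a short proof from one restart inequality, Lévy's zero–one law and Birkhoff's theorem. The proof also shows that Kalikow's condition and cone mixing suffice, with no moment assumption and no rate of mixing.

## 1. The theorem

### Setting

Let $\mathcal U$ be the set of unit vectors of $\mathbb Z^d$. An environment $\omega$ assigns to each site $x$ a probability vector $\omega_x=(\omega(x,e))_{e\in\mathcal U}$. Its law $P$, with expectation $E$, is translation invariant. Given $\omega$, the walk jumps from $x$ to $x+e$ with probability $\omega(x,e)$.

We identify a path with its sequence of steps $\xi=(\xi_1,\xi_2,\dots)$, a point of the compact space $W=\mathcal U^{\mathbb N}$. Write $\theta$ for the shift on $W$, and $X_n=\xi_1+\dots+\xi_n$. Let $P^x_\omega$ be the law of the steps of the walk started at $x$. The annealed law $\mathbb P=E\,P_\omega^x$ does not depend on $x$. We also write $\mathbb P$ for the joint law of $\omega$ and the walk started at $0$.

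Fix $\ell\in\mathbb Z^d\setminus\{0\}$ and put $b=\max_{e\in\mathcal U}e\cdot\ell$. Call a step $e$ *forward* if $e\cdot\ell>0$. For $\zeta\in(0,1)$ let
$$C=\{x\in\mathbb R^d:\ x\cdot\ell\ge\zeta|x||\ell|\},\qquad D=\{X_n\in C\text{ for all }n\}.$$
A time $n\geq 0$ is a *record* if $X_j\cdot\ell<X_n\cdot\ell$ for all $j<n$. The records are $0=T_0<T_1<\cdots$, with $T_k=\infty$ if the $k$-th one does not exist.

We make the following assumptions throughout.

**(A1) Cone mixing.** For each $\zeta\in(0,1)$ there is a function $\phi$, with $\phi(r)\to0$ as $r\to\infty$, such that
$$|P(A\cap A')-P(A)P(A')|\le\phi(r)P(A)$$
for all $A\in\sigma(\omega_z:z\cdot\ell\le0)$ and $A'\in\sigma(\omega_z:z\in r\ell+C)$.

**(A2) Directional ellipticity.** There is $\kappa>0$ such that $\omega(0,e)\ge\kappa$ a.s. for every forward step $e$.

In [4], (A1) is stated for all small $\zeta$. This is equivalent, because $C$ shrinks as $\zeta$ grows. That paper also assumes ergodicity and positivity of all transition probabilities, which we do not use.

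### Kalikow's condition

Let $\sigma_U$ be the exit time from $U$. By (A2), it has finite mean when $U$ is finite. Kalikow's condition [11] can be written as follows.

**(Kal)** There is $\delta>0$ such that, for every finite connected $U\ni0$ and every $x\in U$,
$$\mathbb E\sum_{n<\sigma_U}\mathbf 1_{\{X_n=x\}}(\xi_{n+1}\cdot\ell-\delta)\ge0 .$$

The usual form has the local drift at $x$ in place of $\xi_{n+1}$. The two forms agree by the quenched Markov property. Condition (A3) of [4] requires the same inequality conditionally on the environment outside $U$. Thus (A3) implies (Kal), and so does the non-nestling condition (A4) of [4].

### The theorem of Comets and Zeitouni

Their statement involves the following random times. Give the steps i.i.d. marks $\varepsilon_n$, independent of $\omega$. A mark equals each forward step with probability $\kappa$, and equals $0$ otherwise. If $\varepsilon_n\neq0$, then $\xi_n=\varepsilon_n$. If $\varepsilon_n=0$, a walk at $z$ takes the step $e$ with probability proportional to $\omega(z,e)-\kappa\mathbf 1_{\{e\text{ forward}\}}$. The law of the walk is unchanged, and we keep the same notation for the marked walk.

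For a length $L\geq1$, a particular word of $L$ forward steps is fixed in [4]. Let $\tau_1$ be the first $n\ge L$ such that $n-L$ is a record, the marks $\varepsilon_{n-L+1},\dots,\varepsilon_n$ spell this word, and $\theta^n\xi\in D$. Put
$$\tau_{k+1}=\tau_k+\tau_1\circ\theta^{\tau_k},\qquad \mathcal F^L=\sigma(\omega_z:z\cdot\ell<-L).$$

The main theorem of [4, Section 3] states that $X_n/n$ converges a.s. to a deterministic $v$ with $v\cdot\ell>0$. It assumes (A1), (A2) and two further hypotheses.

* **Approximate renewal.** One has $\mathbb P(D)>0$. For large $L$, the $\tau_k$ are a.s. finite, and the law of $\theta^{\tau_k}\xi$ given the past is within an explicit total variation distance $\phi'(L)$ of $\mathbb P(\cdot\mid D)$. In [4, Section 2] this is shown to follow from (A3).
* **Moment condition (A5).** For some $\alpha>1$, a.s. $\mathbb E[(\kappa^L\tau_1)^\alpha\mid D,\mathcal F^L]\le M(L)<\infty$, and $M(L)^{1/\alpha}\phi'(L)^{1-1/\alpha}\to0$ as $L\to\infty$.

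By Jensen's inequality, these hypotheses imply the following one.

**(Reg)** For some $\zeta$ and a single $L$, one has $\mathbb P(D)>0$, all $\tau_k$ are a.s. finite, and there is $\beta<\infty$ with
$$\mathbb E[\tau_1\mathbf 1_D\mid\mathcal F^L]\le\beta\,\mathbb P(D\mid\mathcal F^L)\quad\text{a.s.}$$

**Theorem 1.** *Assume (A1), (A2), and either (Kal) or (Reg). Then there is a deterministic $v$ with $v\cdot\ell>0$ such that $X_n/n\to v$, $\mathbb P$-a.s.*

The case (Reg) contains the main theorem of [4] as stated there. The case (Kal) shows that under (A1)–(A3) the hypothesis (A5) can be deleted.

### Previous results

Sznitman and Zerner [16] proved the law of large numbers for i.i.d. environments under Kalikow's condition. For static cone-mixing environments, the only proof I know is the original one [4]. It establishes approximate renewal and couples the regeneration blocks with an i.i.d. sequence. It then controls the coupling errors by martingale inequalities and lets $L\to\infty$. This scheme was adapted to dynamic environments in [1, 10]. Guerra and Ramírez [7] used it under cone mixing without (A5), and obtained an asymptotic direction but not a velocity.

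Rassoul-Agha [13] proved the law of large numbers under (Kal) without moment assumptions, and allowed finite-range jumps. He assumed the stronger Dobrushin–Shlosman mixing condition. His proof constructs an invariant law for the environment seen from the walker that is absolutely continuous on half-spaces. Guerra [6] gave another proof under related strong mixing conditions. The results of [8, 9, 14] also require strong mixing. The recent preprints [12] concern i.i.d. or finite-range-dependent environments.

Closest in spirit to this note are the regeneration-free proofs of Bethuelsen and Völlering [2, 3] for dynamic environments. There every time is a record and the walk cannot leave its space-time cone, so those results do not cover the theorem of [4].

### What is new

The new argument is in Section 2. We show that the annealed path law, restricted to $D$, is absolutely continuous with respect to a shift-invariant measure on $W$. This needs only lower bounds, one event at a time. The length $L$ of the gap used for mixing may therefore depend on the event, and its cost $\kappa^L$ is never compared with the mixing rate. The argument uses no renewal structure, coupling, error estimate or environment process.

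To my knowledge, the case (Kal) of Theorem 1 is also a new result. Comets and Zeitouni ask in [4, Section 6] whether the law of large numbers holds in the whole range of Kalikow's condition. Theorem 1 answers this under their own mixing assumption.

Several ingredients are borrowed. Forcing the walk across a gap by ellipticity is the device of [4]. Cesàro limits are used in [2, 3, 13]. Transferring the ergodic theorem from a dominating stationary measure is a classical idea; see Gray and Kieffer [5]. Section 3 sums Kalikow's inequality against a weight, as in [13, Section 2], and takes its test function from [4].

Beyond elementary probability, we use only these textbook facts.

* On a compact metric space, every Borel set of positive probability contains a compact set of positive probability. Every sequence of probability measures has a weakly convergent subsequence. If $\mu_N\to\mu$ weakly and $K$ is compact, then $\mu(K)\ge\limsup\mu_N(K)$.
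* *Birkhoff's theorem.* The averages of an integrable stationary sequence converge a.s. The limit is the conditional mean given the invariant $\sigma$-field.
* *Lévy's zero–one law.* For Borel $I\subset W$, $\mathbb P(I\mid\xi_1,\dots,\xi_n)\to\mathbf 1_I$ a.s.

## 2. The main argument

Theorem 1 follows from the next result. Its hypotheses are checked under (Kal) in Section 3 and, independently, under (Reg) in Section 4.

**Theorem 2.** *Assume (A1), (A2), and:*

*(i) $\mathbb P(D)>0$ for some $\zeta\in(0,1)$;*

*(ii) all $T_k$ are a.s. finite;*

*(iii) $\limsup_k\mathbb P(T_k<ak)>0$ for some integer $a$.*

*Then $X_n/n$ converges a.s. to a deterministic $v$ with $v\cdot\ell>0$.*

For a finite word $w$ of steps and $B\subset W$, let $wB$ be the set of paths consisting of $w$ followed by an element of $B$. Call $w$ a *record word* if its final time is a record.

**Lemma 3 (restart).** *Let $B\subset D$ be Borel with $\mathbb P(B)>0$. There are $c>0$ and a word $u$ of forward steps such that*
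$$\mathbb P(wuB)\ge c\,\mathbb P(wW)\qquad\text{for every record word }w. \tag{1}$$

*Proof.* Choose an integer $r\geq1$ with $\phi(r)\le\mathbb P(B)/2$. Let $u$ be a word of $m=r|\ell|_1$ forward steps with sum $r\ell$. Given a record word $w$ with sum $x$, put
$$f(\omega)=P^0_\omega(wW),\qquad g(\omega)=P_\omega^{x+r\ell}(B).$$
The Markov property and (A2) give $P^0_\omega(wuB)\ge\kappa^mfg$.

Since $w$ is a record word, $f$ depends only on the sites $z$ with $z\cdot\ell\le x\cdot\ell$. Since $B\subset D$, $g$ depends only on the sites of $x+r\ell+C$. By (A1), translated by $x$,
$$E[fg]=\int_0^1\!\!\int_0^1P(f>s,\ g>t)\,ds\,dt\ \ge\ E[f]\,\bigl(E[g]-\phi(r)\bigr).$$
Now $E[f]=\mathbb P(wW)$ and $E[g]=\mathbb P(B)$, so (1) holds with $c=\kappa^m\mathbb P(B)/2$. ∎

*Proof of Theorem 2.*

**Step 1: shift-invariant events are trivial.** Let $I=\theta^{-1}I$ be Borel, and suppose that $\mathbb P(I\cap D)>0$. Apply Lemma 3 to $B=I\cap D$. Since $wuB\subset I\cap wW$, we get
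$$\mathbb P(I\mid\xi_1,\dots,\xi_n)\ge c\quad\text{a.s. on }\{n\text{ is a record}\}.$$
There are infinitely many records by (ii), so Lévy's law gives $\mathbf 1_I\ge c$ a.s. Hence $\mathbb P(I)=1$.

For an arbitrary invariant $I$, hypothesis (i) lets us apply this to $I$ or to its complement. So $\mathbb P(I)\in\{0,1\}$.

**Step 2: $X_n/n$ converges a.s. on $D$.** Let $R_N$ be the number of records in $[0,N)$. Since $\mathbb ER_{ak}\ge k\,\mathbb P(T_k<ak)$, hypothesis (iii) gives
$$\rho:=\limsup_N\ \mathbb ER_N/N>0.$$
Choose a subsequence along which $\mathbb ER_N/N\to\rho$ and the measures
$$\mu_N=\frac1N\sum_{n<N}\mathbb P\circ\theta^{-n}$$
converge weakly to some $\mu$. The limit is shift invariant, because $\theta$ is continuous and $\|\mu_N\circ\theta^{-1}-\mu_N\|\le2/N$. By Birkhoff's theorem, the set $G=\{X_n/n\text{ converges}\}$ has $\mu(G)=1$.

Suppose that $\mathbb P(D\setminus G)>0$. Choose a compact $K\subset D\setminus G$ with $\mathbb P(K)>0$. Apply Lemma 3 to $K$, and let $m$ be the length of $u$. Summing (1) over the record words of length $n$ gives
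$$\mathbb P(\theta^{-(n+m)}K)\ge c\,\mathbb P(n\text{ is a record}).$$
Summing over $n<N$ gives $\mu_N(K)\ge(c\,\mathbb ER_N-m)/N$. Since $K$ is compact, $\mu(K)\ge c\rho>0$. This contradicts $\mu(G)=1$.

**Step 3: conclusion.** The event $G$ is invariant and $\mathbb P(G)\geq\mathbb P(D)>0$, so $\mathbb P(G)=1$ by Step 1. The limit of $X_n/n$ is an invariant function, so by Step 1 it is a.s. a constant $v$.

Finally, $X_n\cdot\ell$ is an integer, so $R_N\le1+\max_{n<N}X_n\cdot\ell$. Dividing by $N$ and using bounded convergence gives $\rho\le\max(v\cdot\ell,0)$. Hence $v\cdot\ell>0$. ∎

## 3. (Kal) implies (i)–(iii)

Multiply the inequality in (Kal) by a weight $h(x)\ge0$ and sum over $x\in U$:
$$\mathbb E\sum_{n<\sigma_U}h(X_n)\,(\xi_{n+1}\cdot\ell-\delta)\ge0. \tag{2}$$
Given $V\ni0$ and $j\geq1$, let $V_j$ be the connected component of $0$ in $\{x\in V\cap\mathbb Z^d:|x|_1<j\}$. It is finite, and $\min(\sigma_V,j)\le\sigma_{V_j}\le\sigma_V$.

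*Proof of (ii) and (iii).* For $k\geq1$, take $V=\{x:x\cdot\ell<kb\}$ and $h=1$. Then (2) gives
$$\delta\,\mathbb E\sigma_{V_j}\le\mathbb E[X_{\sigma_{V_j}}\cdot\ell]\le(k+1)b.$$
Each record raises the running maximum of $X_n\cdot\ell$ by at most $b$, so $T_k\le\sigma_V$. Letting $j\to\infty$ gives $\mathbb ET_k\le(k+1)b/\delta$. This proves (ii), and Markov's inequality gives (iii).

*Proof of (i).* Choose $\zeta\in(0,1)$ with $\zeta|\ell|\le\delta/2$. For $\lambda>0$ put
$$h(x)=\exp\bigl(-\lambda(x\cdot\ell-\zeta|\ell||x|)\bigr).$$
Then $h(0)=1$, and $h>1$ outside $C$. If $\lambda$ is small enough, then for all $x$ and all $e\in\mathcal U$,
$$\frac{h(x+e)}{h(x)}\le\exp\bigl(-\lambda(e\cdot\ell-\delta/2)\bigr)\le1-\lambda(e\cdot\ell-\delta).$$
The second inequality follows by comparing derivatives at $\lambda=0$ for each of the finitely many $e$. Thus
$$h(X_{n+1})-h(X_n)\le-\lambda\, h(X_n)(\xi_{n+1}\cdot\ell-\delta).$$
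Summing over $n<\sigma_{C_j}$ and using (2) gives $\mathbb Eh(X_{\sigma_{C_j}})\le1$. By Fatou's lemma,
$$\mathbb E[h(X_{\sigma_C});\ \sigma_C<\infty]\le1.$$
Since $h(X_{\sigma_C})>1$ whenever $\sigma_C<\infty$, the time $\sigma_C$ cannot be a.s. finite. So $\mathbb P(D)>0$. ∎

## 4. (Reg) implies (i)–(iii)

This section is needed only to cover the hypotheses of [4] when Kalikow's condition is not assumed.

Property (i) is part of (Reg). A record of the path shifted to a record time is a record of the whole path. Also, a forward step taken at a record creates a new record. By induction, $\tau_k-L$ and $\tau_k$ are records. Hence $T_k\le\tau_k<\infty$, which is (ii).

For (iii), we show that $\mathbb E[\tau_{k+1}-\tau_k]\le\beta$ for every $k\ge1$. Let $\gamma$ range over the possible values of the marked path stopped at $\tau_k$. Write $n$ for the length of $\gamma$ and $x$ for its endpoint. We need two observations.

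*The stopped path equals $\gamma$ exactly on the event $\gamma D$.* It is clear that a path with stopped path $\gamma$ lies in $\gamma D$. Conversely, consider a path in $\gamma D$ and a time $i\le n$. Since $C+C\subset C$, we have $\theta^i\xi\in D$ if and only if $X_j-X_i\in C$ for $i\le j\le n$. So on $\gamma D$, all the conditions defining $\tau_1,\tau_2,\dots$ at times up to $n$ are determined by $\gamma$. As $\tau_k=n$ for one path in $\gamma D$, the same holds for all of them.

*The quenched probability $f_\gamma(\omega)$ of starting with $\gamma$ depends only on the sites $z$ with $(z-x)\cdot\ell<-L$.* The last $L$ marked steps contribute the constant $\kappa^L$. The other steps start from sites $X_j$ with $j<n-L$, and these satisfy $X_j\cdot\ell<X_{n-L}\cdot\ell\le x\cdot\ell-L$.

The Markov property and the inequality in (Reg), translated by $x$, now give
$$\mathbb E[\tau_{k+1}-\tau_k]=\sum_\gamma E\bigl[f_\gamma\,E^x_\omega[\tau_1\mathbf 1_D]\bigr]\le\beta\sum_\gamma E\bigl[f_\gamma\,P^x_\omega(D)\bigr]=\beta\sum_\gamma\mathbb P(\gamma D)=\beta.$$
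By Markov's inequality, $\mathbb P(\tau_k-\tau_1\le2\beta k)\ge1/2$. Also $\mathbb P(\tau_1<k)\to1$. Since $T_k\le\tau_k$, property (iii) holds for any integer $a\ge2\beta+1$. ∎

This completes the proof of Theorem 1.

## 5. Complement: the velocity exists without (iii)

The same argument shows that (iii) is needed only to make the velocity nonzero.

**Proposition 4.** *Assume (A1), (A2), (i) and (ii). If (iii) fails, then $X_n/n\to0$ a.s. Thus (A1), (A2), (i) and (ii) always give a deterministic limiting velocity.*

*Proof.* Discard the null set of paths with finitely many records. View $Y=(T_k-T_{k-1})_{k\ge1}$ as a point of the compact space $Z=\{1,2,\dots,\infty\}^{\mathbb N}$, with shift $S$. Let $\nu$ be a weak limit point of $N^{-1}\sum_{k<N}\mathbb P(S^kY\in\cdot)$. As before, $\nu$ is shift invariant.

The averages of the coordinates $y_1,y_2,\dots$ converge in $[1,\infty]$, $\nu$-a.s. To see this, let $\bar y$ be the conditional mean of $y_1$ given the invariant $\sigma$-field. Apply Birkhoff's theorem on each invariant set $\{\bar y\le M\}$. On $\{\bar y=\infty\}$, apply it to $\min(y_k,M)$ and let $M\to\infty$.

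Let $K\subset Z$ be compact, and suppose that $B=D\cap\{Y\in K\}$ has positive probability. Take $c$ and $u$ from Lemma 3, and let $m$ be the length of $u$. If $w$ ends at the record $T_k$, then each step of $u$ creates a new record, so $S^{k+m}Y\in K$ on $wuB$. Summing (1) over these $w$ gives $\mathbb P(S^{k+m}Y\in K)\ge c$ for every $k$. Hence $\nu(K)\ge c$. As in Step 2, it follows that $T_k/k$ converges in $[1,\infty]$ a.s. on $D$.

If this limit were finite with positive probability, Fatou's lemma would give (iii). So $T_k/k\to\infty$ a.s. on $D$. On $D$, for $T_k\le n<T_{k+1}$,
$$\zeta|\ell||X_n|\le X_n\cdot\ell\le bk.$$
Therefore $X_n/n\to0$ a.s. on $D$. Step 1 did not use (iii), and it extends this to almost every path. ∎

Zero velocity does occur under these hypotheses, already for i.i.d. environments on $\mathbb Z$ [15].
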